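# A Šidák inequality for lattices and the asymptotic generalized Tukey conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Tukey conjecture states that the Tukey–Kramer simultaneous confidence intervals for all pairwise differences of $k$ Gaussian means are conservative under every covariance structure. We prove this up to an error $O((\log k)^{-1/10})$, uniformly over all covariance matrices and all confidence levels. We prove it exactly, for every $k$ and every covariance matrix, at error levels $\alpha\le k^{-C}$. The first result rests on a new sharp Gaussian inequality for the Voronoi cell of an arbitrary lattice. For $\mathbb Z^n$ this inequality contains Šidák's. For the root lattice $A_{k-1}$ it gives a version of Tukey's inequality, with slightly wider intervals, that holds for all $k$, all covariances and all levels.

## 1. Introduction

The inequality of Šidák and Khatri [19, 9] and Royen's Gaussian correlation inequality [17] answer a basic question of simultaneous inference: which dependence structure is least favourable for a family of confidence statements? Their answer is independence.

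For the comparison of all pairs among $k$ means, independence is impossible, because $\binom k2$ differences span only $k-1$ dimensions. The least favourable structure for this problem is the subject of a conjecture going back to Tukey [20] and Kramer [10]; see [1].

Let $X=(X_1,\dots,X_k)$ be a centred Gaussian vector and put $d_{ij}=\sqrt{\operatorname{Var}(X_i-X_j)}$. Let $Z_1,\dots,Z_k$ be independent standard normal variables. Define
$$
F_X(t)=P\big(|X_i-X_j|\le t\,d_{ij}\text{ for all }i,j\big),\qquad
F_k(t)=P\big(\max_i Z_i-\min_i Z_i\le\sqrt2\,t\big).
$$
When discussing $F_X$ we assume $d_{ij}>0$ for $i\ne j$. The Tukey–Kramer procedure uses the critical value $t_{k,\alpha}$ defined by $F_k(t_{k,\alpha})=1-\alpha$.

**Generalized Tukey conjecture.** $F_X(t)\ge F_k(t)$ for all $X$ and all $t>0$.

### Previous results

Hayter proved the conjecture for independent $X_i$ with unequal variances [6], and for covariances with $d_{ij}^2=a_i+a_j$ [7]. For arbitrary covariances, Brown [2] proved the case $k=3$, and Seo and Nishiyama [18] published a proof for $k=4$. An asymptotic special case for mixed models appears in [11], and recent numerical evidence in [8]. Mulgund [12] recently proved a one-sided analogue, for the maximum of unit-variance Gaussians.

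For arbitrary covariances and large $k$, the best lower bounds I know are product bounds such as Šidák's,
$$F_X(t)\ge\big(1-2\bar\Phi(t)\big)^{k(k-1)/2},$$
where $\bar\Phi$ is the normal tail. At $t=t_{k,\alpha}$ this bound is $\exp(-\Theta(\sqrt{\log k}))$. It therefore does not exclude that the true coverage of the nominal 95% procedure tends to zero.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $k\ge2$, all $X$ and all $t>0$,
$$F_X(t)\ge F_k(t)-C(\log k)^{-1/10}.$$
In particular, $\lim_{k\to\infty}\inf_XF_X(t_{k,\alpha})=1-\alpha$ for every $\alpha\in(0,1)$.

**Theorem 2.** The exact inequality $F_X(t)\ge F_k(t)$ holds in each of the following cases.

- **(a)** $X$ is arbitrary and $t^2\ge C_0\log k$, where $C_0$ is an absolute constant. This covers all levels $\alpha\le k^{-C}$.
- **(b)** $t$ is arbitrary and $(d_{ij})$ is a tree metric, for example an ultrametric or any metric on three points.
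- **(c)** $t$ is arbitrary and $\max_{i\ne j} d_{ij}/\min_{i\ne j} d_{ij}\le1+\eta_k$, where $\eta_k>0$ depends only on $k$.

**Theorem 3.** For every centred Gaussian vector $X$ in $\mathbb R^k$ and all $t,\tau>0$,
$$
P\Big(|X_i-X_j|\le\frac t2\Big(\tau+\frac{d_{ij}^2}{\tau}\Big)\text{ for all }i,j\Big)\ge F_k(t).
$$

This is the conjectured inequality with $d_{ij}$, the geometric mean of $\tau$ and $d_{ij}^2/\tau$, replaced by their arithmetic mean. It has two immediate consequences.

- If $\operatorname{Var}(X_i-X_j)\le2$ for all $i,j$, then the range of $X$ is stochastically dominated by the range of $Z$. (Take $\tau=\sqrt2$.)
- If the $d_{ij}$ differ by a factor of at most $R$, then widening the Tukey–Kramer intervals by the factor $(R^{1/2}+R^{-1/2})/2$ makes them conservative. For $R=1.2$ the widening is $0.42\%$, for every $k$ and $\alpha$.

Theorems 1, 2(b), 2(c) and 3 hold for all $t$ at once. By conditioning, they remain true after studentization by an independent scale estimate.

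For a symmetric operator $G$ on a Euclidean space $E$, write $G[a]=\langle a,Ga\rangle$. Given a full-rank lattice $\Lambda\subset E$ and a positive definite $G$, put
$$V(G)=\{x\in E:\langle x,a\rangle\le G[a]\text{ for all }a\in\Lambda\}.$$
This polytope is the image under $2G$ of the Voronoi cell of $\Lambda$ in the metric $G$. Let $\gamma_\Sigma$ be the centred Gaussian measure with covariance $\Sigma$.

**Theorem 4 (Šidák inequality for lattices).** For every lattice $\Lambda$, every positive definite $H$ and every positive semidefinite $\Sigma$,
$$\gamma_\Sigma\Big(V\Big(\frac{\Sigma+H}2\Big)\Big)\ge\gamma_H\big(V(H)\big).$$
Equality holds only if $\Sigma=H$.

Taking $\Lambda=\mathbb Z^n$ and $H$ equal to the diagonal part of $\Sigma$, and keeping only the coordinate constraints on the left, gives Šidák's inequality.

**What is not proved.** I do not prove the exact conjecture for arbitrary covariances at a fixed conventional level such as $\alpha=0.05$. The constants in Theorems 1 and 2(a) are not of practical size. Theorem 3 is the result that can be used at any finite $k$.

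As in Royen's proof, we interpolate between covariances and write the derivative as a sum of boundary terms of one sign. Here the sign comes from the classical central symmetry of Voronoi facets. Derivatives of the Gaussian mass of a Voronoi cell were used for a different purpose by Regev and Stephens-Davidowitz [16].

Below, $c$ and $C$ denote positive constants, absolute unless stated otherwise.

## 2. The lattice inequality

**Lemma 5.** Let $\Sigma=\Sigma_s$ and $G=G_s$ be $C^1$ paths of positive definite operators such that
$$\Sigma'=\beta G+\kappa\Sigma$$
for scalars $\beta\ge0$ and $\kappa$. Then
$$
\frac d{ds}\gamma_\Sigma(V(G))=\sum_ap_a\left\{\sqrt{\Sigma[a]}\;\frac d{ds}\frac{G[a]}{\sqrt{\Sigma[a]}}-\frac\beta2\Delta_a\right\}.\tag{1}
$$
The sum is over the $a\in\Lambda$ that define facets $F_a$ of $V(G)$. The weights are $p_a=|a|^{-1}\int_{F_a}\varphi_\Sigma$, where $\varphi_\Sigma$ is the Gaussian density. The numbers $\Delta_a$ satisfy
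$$
\Delta_a\ge c(R)\|\nu_a\|^2,\qquad \nu_a=Ga-\frac{G[a]}{\Sigma[a]}\Sigma a .\tag{2}
$$
Here $\|x\|^2=\Sigma^{-1}[x]$, $R$ is any upper bound for the $\|\cdot\|$-diameter of $V(G)$, and $c(R)>0$.

*Proof.* Locally in $s$, only finitely many constraints matter, and they come from primitive lattice vectors. Write $(x,y)=\langle x,\Sigma^{-1}y\rangle$. The identity $\partial_s\varphi_\Sigma=\frac12\operatorname{div}(\Sigma'\nabla\varphi_\Sigma)$ and the divergence theorem give
$$
\frac d{ds}\gamma_\Sigma(V(G))=\sum_ap_a\Big(G'[a]-\tfrac12E_a(\Sigma'a,x)\Big),\tag{3}
$$
where $E_a$ is the average over $x\in F_a$ with weight $\varphi_\Sigma$.

Let $f=(G[a]/\Sigma[a])\Sigma a$, so that $Ga=f+\nu_a$. Both $f$ and $Ga$ lie in the hyperplane of $F_a$, and $f$ is $(\cdot,\cdot)$-orthogonal to all directions in that hyperplane. Hence, for $x\in F_a$,
$$
(\Sigma'a,x)=\beta\Big(\frac{G[a]^2}{\Sigma[a]}+(\nu_a,x-f)\Big)+\kappa G[a]
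=\frac{G[a]\,\Sigma'[a]}{\Sigma[a]}+\beta(\nu_a,x-f).
$$
Substituting in (3) gives (1), with $\Delta_a=E_a(\nu_a,x-f)$.

The facet $F_a$ is symmetric about $Ga$. Indeed, for $x\in F_a$ and $b\in\Lambda$,
$$
\langle2Ga-x,b\rangle=2\langle Ga,b\rangle-G[a]+\langle x,a-b\rangle
\le2\langle Ga,b\rangle-G[a]+G[a-b]=G[b].
$$
Therefore the function
$$\psi(r)=\int_{F_a-Ga}e^{-\|y+r\nu_a\|^2/2}\,dy$$
is even. Differentiation gives
$$\Delta_a=-(\log\psi)'(1),\qquad -(\log\psi)''(r)=\|\nu_a\|^2-\operatorname{Var}_r\big[(\nu_a,y)\big],$$
where the variance refers to the normalized integrand.

Suppose $\nu_a\ne0$. By Prékopa's theorem [15], the density of $(\nu_a,y)/\|\nu_a\|$ is the standard normal density times a log-concave function. This variable is therefore a 1-Lipschitz image of a standard normal variable [3]. It also takes values in an interval of length $R$. Its variance is thus at most
$$\tfrac12E\min\{(Z_1-Z_2)^2,R^2\}=:1-c(R)<1.$$
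Integrating over $0\le r\le1$ and using $\psi'(0)=0$ proves (2). ∎

**Proof of Theorem 4.** For $0<s<1$, put $\Sigma_s=(1-s)\Sigma+sH$ and $G_s=(\Sigma_s+H)/2$. Then
$$\Sigma_s'=\frac2{1-s}(G_s-\Sigma_s),$$
so Lemma 5 applies. With $x=\Sigma_s[a]$ and $y=H[a]$,
$$
\frac d{ds}\frac{G_s[a]}{\sqrt{\Sigma_s[a]}}=\frac d{ds}\frac{x+y}{2\sqrt x}=-\frac{(x-y)^2}{4(1-s)x^{3/2}}\le0 .
$$
Hence $P(s)=\gamma_{\Sigma_s}(V(G_s))$ is nonincreasing on $(0,1]$. The constraints are closed, so $P(0)\ge\limsup_{s\downarrow0}P(s)\ge P(1)$, even if $\Sigma$ is singular.

If equality holds, then at $s=1/2$ every facet has $x=y$ and $\nu_a=0$. This gives $\Sigma_sa=Ha$. The facet normals span $E$, so $\Sigma=H$. ∎

**Proof of Theorem 3.** Take $E=\{x\in\mathbb R^k:\sum x_i=0\}$, $\Lambda=\mathbb Z^k\cap E$ and $H=(t^2/2)I$. Call the vectors $e_i-e_j$ *roots*.

The root constraints of $V(H)$ are $x_i-x_j\le t^2$. They imply all the other constraints, since they give $\langle x,a\rangle\le t^2\sum|a_i|/2\le H[a]$. Thus $\gamma_H(V(H))=F_k(t)$.

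Let $\Sigma$ be the covariance of the projection of $(t/\tau)X$ onto $E$. The root constraints of $V((\Sigma+H)/2)$ are exactly the inequalities in Theorem 3. Apply Theorem 4. ∎

## 3. Proof of Theorem 1

Theorem 3 is nearly sharp when the $d_{ij}$ are nearly equal, and we reduce to that situation. We first discard pairs that are collectively unlikely to cause an error. We then show that the remaining pairs have well-defined local centres and scales. Normalizing by those scales produces a new Gaussian vector, to which we apply Theorem 3.

We may assume that $k$ is large. Define $t_*$ by $k\bar\Phi(t_*/\sqrt2)=\log t_*$, so that $t_*\sim2\sqrt{\log k}$. For $t\le t_*$,
$$F_k(t)\le2P\big(\max Z_i\le t_*/\sqrt2\big)\le2/t_*,$$
and there is nothing to prove. So let $t\ge t_*$, and put
$$h=t/\sqrt2,\qquad L=\log t,\qquad\delta=t^{-2}.$$
Write $\tilde O(B)$ for a quantity bounded in absolute value by $CL^CB$. Since $k\bar\Phi(h)\le L$,
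$$
k=\tilde O(te^{t^2/4}),\qquad k^2\bar\Phi(t)=\tilde O(t).\tag{4}
$$
It suffices to prove that $F_X(t)\ge F_k(t)-\tilde O(t^{-1/4})$.

Write $X_i=\langle g,v_i\rangle$ with $g$ a standard Gaussian vector. For $e=(i,j)$, put
$$u_e=(v_i-v_j)/d_{ij},\qquad Y_e=\langle g,u_e\rangle.$$
Regard the pairs as edges of the complete graph, and call $e$ *violated* if $|Y_e|>t$. The *cost* of deleting a set of edges is the probability that at least one of them is violated. By (4), any $O(\delta k^2)$ edges cost $\tilde O(1/t)$. If at some stage no edges remain, the proof is complete.

### Step 1. The remaining edges are nearly orthogonal

Call a probability measure $\mu$ on edges *spread* if $\mu(e)\le t^{100}/k^2$ for all $e$. Put $M_\mu=\sum_e\mu(e)u_eu_e^T$ and $\eta=L^2/t^2$. We claim that, at cost $O(1/t)$, we can arrange that
$$
\|M_\mu\|_{HS}\le\eta\quad\text{for every spread }\mu\text{ on the remaining edges.}\tag{5}
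$$

Suppose that a spread $\mu$ fails (5), and put $A=M_\mu/\|M_\mu\|_{HS}$. The numbers $A[u_e]$ lie in $[0,1]$ and have $\mu$-mean $\|M_\mu\|_{HS}>\eta$. So the edges with $A[u_e]\ge\eta/2$ have $\mu$-mass at least $\eta/2$, and there are at least $k^2t^{-102}$ of them. Delete them and repeat. There are at most $t^{102}$ rounds.

To bound the cost of one round, we use Bernstein's inequality for Gaussian quadratic forms:
$$P(|B[g]-\operatorname{tr}B|>x)\le2e^{-cx}\qquad\text{if }\|B\|_{HS}\le1.$$
It shows that the event $T=\{A[g]-\operatorname{tr}A\le L^2/8\}$ fails with probability at most $2e^{-cL^2}$.

Let $e$ be an edge deleted in this round, and condition on $Y_e=y$ with $|y|>t$. Write $g=yu_e+g'$. Then
$$A[g]-\operatorname{tr}A=(y^2-1)A[u_e]+2y\langle Au_e,g'\rangle+\big(A[g']-EA[g']\big).$$
Put $m=y^2A[u_e]\ge L^2/2$. The first term is at least $m-1$. The second is centred Gaussian with variance at most $4m$, because $A^2\preceq A$. Bernstein's inequality applies to the third.

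On $T$, one of the last two terms is at most $-m/4$. So the conditional probability of $T$ is at most $Ce^{-cL^2}$. One round therefore costs at most $Ce^{-cL^2}(1+k^2\bar\Phi(t))$. This is smaller than any fixed negative power of $t$, which proves the claim.

We record a consequence of (5). If $e$ is a random edge with spread law and $b$ is a random scalar with $|b|\le B$, then Cauchy–Schwarz gives
$$|E\,bu_e|\le B\sqrt\eta.\tag{6}$$

### Step 2. Each vertex has one length scale

Let $r_i>0$ be the least radius for which the closed ball $B(v_i,r_i)$ contains at least $\lceil\delta k\rceil+1$ of the points. Delete the edges with $d_{ij}<r_i$. There are at most $\delta k^2$ of them.

Choose disjoint balls $B(v_i,r_i)$ greedily, in increasing order of radius. At most $1/\delta$ balls are chosen, and each $v_i$ is within $2r_i$ of a chosen centre $v_{i^*}$.

If $d_{ij}>40r_i$, then the unit vector $u'$ along $v_{i^*}-v_j$ satisfies $|u_{ij}-u'|\le1/10$. There are at most $k/\delta$ such vectors $u'$. A violation requires $|\langle g,u'\rangle|>0.8t$ or $|\langle g,u_{ij}-u'\rangle|>0.2t$. By (4), deleting all these edges costs at most
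$$2(k/\delta)\bar\Phi(0.8t)+2k^2\bar\Phi(2t)\le e^{-ct^2}.$$

Finally, repeatedly delete vertices of degree less than $\delta k$. This loses at most $\delta k^2$ edges. The resulting graph $\Gamma$ has minimum degree at least $\delta k$, and
$$r_i\le d_{ij}\le40r_i\tag{7}$$
for both orientations of every edge.

### Step 3. Local centres

Let $N(i)$ be the neighbourhood of $i$ in $\Gamma$. Let $o_i$ be the average of $v_j$ over $j\in N(i)$.

**Claim.** All but $\delta k^2$ edges $ij$ of $\Gamma$ satisfy $|o_i-o_j|=\tilde O(r_i/t)$.

We count walks, as in the proof of the Balog–Szemerédi–Gowers theorem [5]. Call an ordered pair $(l,m)$ *poor* if fewer than $t^{-8}k^2$ walks of length three in $\Gamma$ join $l$ to $m$. At most $t^{-8}k^4$ such walks have a poor pair of endpoints. Hence, for all but $\delta k^2$ edges $ij$, the proportion of poor pairs in $N(i)\times N(j)$ is at most $t^{-8}/\delta^3=t^{-2}$. Call these edges *good*.

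Fix a good edge $ij$. Choose a uniformly random non-poor pair $(l,m)\in N(i)\times N(j)$, and then a uniformly random walk of length three from $l$ to $m$. By (7),
$$o_i-o_j=E(v_l-v_m)+O(r_i/t^2),$$
and each edge of the walk has length at most $Cr_i$. Each walk has probability at most $2t^{12}/k^4$, so each of its three edges has a spread law. Applying (6) three times proves the claim.

Next we reduce the number of centres. While some vertex $p$ is joined by good edges to at least $\delta k$ unassigned vertices, assign to each of those vertices $i$ the centre $c_i=o_p$. This produces at most $1/\delta$ distinct centres. At the end, at most $\delta k^2$ good edges have an unassigned endpoint.

For assigned $i$, put $y_i=v_i-c_i$. Then
$$\frac{y_i}{r_i}=\frac1{|N(i)|}\sum_{j\in N(i)}\frac{d_{ij}}{r_i}u_{ij}+w_i,\qquad |w_i|=\tilde O(1/t).$$
By (7) and Cauchy–Schwarz,
$$\frac{y_iy_i^T}{r_i^2}\preceq\frac C{|N(i)|}\sum_{j\in N(i)}u_{ij}u_{ij}^T+2w_iw_i^T.$$
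Let $U$ be any set of at least $t^{-10}k$ assigned vertices. Choosing $i\in U$ and then $j\in N(i)$ uniformly gives a spread edge. So (5) yields
$$
\Big\|\frac1{|U|}\sum_{i\in U}\frac{y_iy_i^T}{r_i^2}\Big\|_{HS}=\tilde O(t^{-2}).\tag{8}
$$

In particular, for each unit vector $w$, all but $t^{-10}k$ assigned vertices satisfy $\langle y_i,w\rangle=\tilde O(r_i/t)$. Otherwise the exceptional set would contradict (8). Let $\mathcal W$ be the set of directions of nonzero differences of centres, so that $|\mathcal W|\le t^4$. Discard the exceptional vertices for every $w\in\mathcal W$.

Keep only the good edges whose endpoints are both assigned and not discarded. Altogether, this step deletes $O(\delta k^2)$ edges.

Write $y_i=\sigma_i\hat y_i$ with $\sigma_i\ge0$ and $|\hat y_i|=1$. For a remaining edge $e=(i,j)$, put
$$
a=\frac{\sigma_i}{d_{ij}},\quad b=\frac{\sigma_j}{d_{ij}},\quad\zeta=\frac{c_i-c_j}{d_{ij}},\quad
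\omega_e=ab\,|\langle\hat y_i,\hat y_j\rangle|+t^{-2}.
$$
Then $a,b\le C$ and $u_e=a\hat y_i-b\hat y_j+\zeta$. We have shown that
$$
|\zeta|=\tilde O(t^{-1}),\qquad \langle a\hat y_i,\zeta\rangle=\tilde O(t^{-2}),\qquad\langle b\hat y_j,\zeta\rangle=\tilde O(t^{-2}).\tag{9}
$$
Applying (8) to the set of all assigned vertices, and using (7), gives
$$\sum_e\omega_e^2=\tilde O(k^2t^{-4}).\tag{10}$$
Finally, expanding $|u_e|^2=1$ gives
$$
1-a^2-b^2=-2ab\langle\hat y_i,\hat y_j\rangle+2\langle a\hat y_i-b\hat y_j,\zeta\rangle+|\zeta|^2=\tilde O(\omega_e).\tag{11}
$$

### Step 4. A sharper union bound

Put $\xi_i=\langle g,\hat y_i\rangle$ and $h'=h+L^2/t$. Let
$$\Omega=\{|\xi_i|\le h'\text{ for all assigned }i\}\cap\{|\langle g,w\rangle|\le L\text{ for all }w\in\mathcal W\}.$$
Since $\bar\Phi(h+x)\le e^{-hx}\bar\Phi(h)$, we have $P(\Omega^c)=O(1/t)$. From now on we count only violations that occur on $\Omega$, and we delete the edges that cannot be violated on $\Omega$.

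Suppose that $\Omega$ holds and $Y_e>t$, where $e=(i,j)$. Then $\langle g,\zeta\rangle=\tilde O(1/t)$, so
$$
a(h'-\xi_i)+b(h'+\xi_j)\le h(a+b-\sqrt2)+\tilde O(1/t).\tag{12}
$$
Both terms on the left are nonnegative. Hence $a+b\ge\sqrt2-\tilde O(t^{-2})$. By (11), we also have $a+b\le\sqrt2+\tilde O(\omega_e)$ and
$$(a-b)^2=2(a^2+b^2)-(a+b)^2=\tilde O(\omega_e).$$
If $\omega_e\le1/t$, these estimates and (12) give
$$
a,b=2^{-1/2}+\tilde O(\sqrt{\omega_e}),\qquad \xi_i=h+\tilde O(t\omega_e),\qquad\xi_j=-h+\tilde O(t\omega_e).\tag{13}
$$

In that case $\xi_i$ and $Y_e$ have correlation $2^{-1/2}+o(1)$. So the conditional density of $\xi_i$ given $Y_e$ is bounded, and (13) implies
$$
P(\Omega,\ |Y_e|>t)=\tilde O\big(t\omega_e\bar\Phi(t)\big)=\tilde O(t^2\omega_e/k^2).
$$
The same bound is trivial when $\omega_e>1/t$. By (10) and Cauchy–Schwarz, **any $\beta k^2$ of the remaining edges cost only $\tilde O(\sqrt\beta)$.** We use this twice.

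First, delete the edges with $\omega_e>t^{-7/4}$. By (10), there are $\tilde O(t^{-1/2}k^2)$ of them, so the cost is $\tilde O(t^{-1/4})$. Every remaining edge satisfies
$$
a,b=2^{-1/2}+\tilde O(t^{-7/8}),\qquad\log\sigma_i-\log\sigma_j=\tilde O(t^{-7/8}).\tag{14}
$$

Second, partition the real line into intervals of length $t^{-1/4}$. By averaging over shifts, some such partition separates $\log\sigma_i$ from $\log\sigma_j$ for only $\tilde O(t^{-5/8}k^2)$ edges. Delete these edges, at cost $\tilde O(t^{-5/16})$.

Let $\log s_i$ be the left endpoint of the interval containing $\log\sigma_i$. On every remaining edge,
$$s_i=s_j,\qquad\kappa:=d_{ij}/s_i=\sqrt2+\tilde O(t^{-1/4}).\tag{15}$$

### Step 5. Applying the lattice inequality

If $i$ lies on a remaining edge, define
$$\tilde X_i=\langle g,\ \hat y_i+c_i/s_i\rangle.$$
Otherwise put $\tilde X_i=0$. Let $\tilde d_{ij}^{\,2}=\operatorname{Var}(\tilde X_i-\tilde X_j)$. For a remaining edge,
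$$\tfrac12\tilde d_{ij}^{\,2}-1=-\langle\hat y_i,\hat y_j\rangle+\kappa\langle\hat y_i-\hat y_j,\zeta\rangle+\tfrac12\kappa^2|\zeta|^2.$$
Compare this term by term with (11). By (9), (14), (15) and $\omega_e\le t^{-7/4}$, the two expressions differ by $\tilde O(t^{-9/4})$. Since $a^2+b^2+1\ge\sqrt2(a+b)$, it follows that
$$
1+\tfrac12\tilde d_{ij}^{\,2}=3-a^2-b^2+\tilde O(t^{-9/4})\le4-\sqrt2(a+b)+\tilde O(t^{-9/4}).\tag{16}
$$

Now suppose that $\Omega$ holds and $Y_e>t$. By (13), (14) and (15),
$$
\begin{aligned}
\tilde X_i-\tilde X_j&=\sqrt2Y_e+(1-\sqrt2a)\xi_i-(1-\sqrt2b)\xi_j+(\kappa-\sqrt2)\langle g,\zeta\rangle\\
&>h\big(4-\sqrt2(a+b)\big)-\tilde O(t^{-5/4}).
\end{aligned}
$$
Together with (16), this gives
$$\tilde X_i-\tilde X_j>(h-\varepsilon)\big(1+\tfrac12\tilde d_{ij}^{\,2}\big)$$
for a deterministic $\varepsilon=\tilde O(t^{-5/4})$ that does not depend on the edge. By Theorem 3 with $\tau=\sqrt2$, the probability that this happens for some pair is at most $1-F_k(t-\sqrt2\varepsilon)$. Adding all the costs, we obtain
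$$F_X(t)\ge F_k(t-\sqrt2\varepsilon)-\tilde O(t^{-1/4}).$$

By Nazarov's inequality [13, 4], the maximum of $m\ge2$ jointly Gaussian standard normal variables has density at most $C\sqrt{\log m}$. So $F_k'\le C\sqrt{\log k}\le Ct$. Hence $F_k(t-\sqrt2\varepsilon)\ge F_k(t)-\tilde O(t^{-1/4})$, which completes the proof. ∎

## 4. Proof of Theorem 2

The case $k=2$ is an equality, so let $k\ge3$.

### Part (a)

Fix a small absolute $\eta>0$, and then take $C_0$ large. Suppose that $t^2\ge C_0\log k$ and $F_X(t)<F_k(t)$. We keep the notation $v_i,u_e,Y_e$, with $e$ now ranging over ordered pairs.

**A counterexample is nearly equilateral.** Let $B(\theta)$ be the probability that two standard normal variables with correlation $\cos\theta$ both exceed $t$. This decreases in $\theta$. For fixed $\theta\in(0,\pi)$, we have $t^{-2}\log B(\theta)\to-1/(1+\cos\theta)$ as $t\to\infty$.

Let $\theta$ be any angle of a triangle $v_iv_jv_l$. The union bound and Bonferroni's inequality give
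$$1-F_X(t)\le k(k-1)\bar\Phi(t)-B(\theta),\qquad 1-F_k(t)\ge k(k-1)\bar\Phi(t)-k^4B(\pi/3).$$
Thus $B(\theta)\le k^4B(\pi/3)$, which forces $\theta\ge\pi/3-\eta$ when $C_0$ is large.

So every triangle is nearly equilateral. Any two edges are linked through at most two triangles. After rescaling, we therefore have
$$d_{ij}^2=1+\varepsilon_{ij},\qquad\sum_{i<j}\varepsilon_{ij}=0,\qquad 0<\varepsilon:=\max|\varepsilon_{ij}|=O(\eta).$$

For $0\le s\le 1$, the numbers $1+s\varepsilon_{ij}$ are the increment variances of a Gaussian vector. We show that its coverage probability $F$ increases with $s$, which gives a contradiction. Replacing $\varepsilon_{ij}$ by $s\varepsilon_{ij}$, it suffices to estimate the derivative at $s=1$.

**The derivative.** Let $\theta_{ef}$ be the angle between $u_e$ and $u_f$. Put
$$w(\theta)=e^{-t^2/(1+\cos\theta)},\qquad q_{ef}=P(Y_b\le t\text{ for all }b\mid Y_e=Y_f=t).$$
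Plackett's identity [14] states that
$$
2\pi F'=-\sum_{\{e,f\}}w(\theta_{ef})\,q_{ef}\,\theta_{ef}',\tag{17}
$$
where $e$ and $f$ are distinct and not opposite. It extends to the singular vector $(Y_e)$ by adding independent noise and letting the noise vanish. The conditional probabilities converge because no third $Y_b$ is conditionally the constant $t$: a line meets a circle in at most two points.

There are three kinds of terms in (17).

*Consecutive pairs* $(i,j),(j,l)$. Here $q_{ef}=0$, because $d_{ij}+d_{jl}>d_{il}$.

*Disjoint pairs* $(i,j),(m,l)$. Given $Y_e=Y_f=t$, the constraints for $(i,l)$ and $(m,j)$ confine $X_i-X_l$ to an interval of length at most
$$t\,|d_{il}+d_{mj}-d_{ij}-d_{ml}|=O(t\varepsilon).$$
The conditional variance of $X_i-X_l$ is bounded below, so $q_{ef}=O(t\varepsilon)$. Also $\theta_{ef}=\pi/2+O(\eta)$ and $\theta'_{ef}=O(\varepsilon)$. These terms therefore total $O(\varepsilon^2k^4te^{-0.9t^2})$.

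*Pairs with a common first or common second vertex.* By symmetry, consider $(i,j),(i,l)$. We claim that
$$q_{ef}=q_0+O(\varepsilon k^4te^{-t^2/32}),\tag{18}$$
where $q_0\ge1/2$ is the value in the equilateral case.

Under the conditioning, the constraints inside the triangle $ijl$ hold automatically. In the equilateral case, every other $Y_b$ is conditionally nondegenerate, with conditional mean at most $2t/3$. Its standardized threshold is thus at least $t/3$, which gives $q_0\ge1/2$. In our configuration these thresholds change by $O(t\varepsilon)$ and remain at least $t/4$.

If two pairs coincide up to orientation after $i,j,l$ are identified, their conditional correlation is identically $\pm1$. Every other conditional correlation is bounded away from $\pm1$ and changes by $O(\varepsilon)$. The constants are absolute, because each of these quantities is a smooth function of the distances among at most seven points.

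Now interpolate linearly between the two sets of thresholds and between the two conditional correlation matrices. By Plackett's identity, each relevant partial derivative is bounded by a univariate or bivariate normal density, and so is $O(e^{-t^2/32})$. This proves (18).

**The main term.** Replace $q_{ef}$ by $q_0$ in the terms of the third kind. The angles of a triangle satisfy $\theta_1'+\theta_2'+\theta_3'=0$. So each triangle contributes $2q_0S$ to (17), where
$$S=\sum_{r=1}^3\big(w(\pi/3)-w(\theta_r)\big)\theta_r'.$$
Let $\varepsilon_r$ belong to the side opposite $\theta_r$, and let $\rho=\max_r\varepsilon_r-\min_r\varepsilon_r$. By the law of cosines, both $\theta_r-\pi/3$ and $\theta'_r$ are
$$\frac{3\varepsilon_r-\varepsilon_1-\varepsilon_2-\varepsilon_3}{2\sqrt3}+O(\varepsilon\rho).$$

Since $w$ decreases, each product $(w(\pi/3)-w(\theta_r))(\theta_r-\pi/3)$ is nonnegative. The maximum $M=\max_r|w(\theta_r)-w(\pi/3)|$ is attained at the smallest or the largest angle, and both of these differ from $\pi/3$ by at least $c\rho$. The smallest angle also shows that $M\ge ct^2\rho\,w(\pi/3)$. Therefore
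$$S\ge(c-C\varepsilon)\rho M\ge c\rho^2t^2e^{-2t^2/3}.$$

Some triangle has $\rho\ge\varepsilon/2$. Collecting all the terms,
$$
F'\ge\varepsilon^2e^{-2t^2/3}\Big(ct^2-Ck^7te^{-(1/32-C\eta)t^2}-Ck^4te^{-t^2/5}\Big).
$$
This is positive when $\eta$ is small and $C_0$ is large. ∎

### Parts (b) and (c)

Use $E$ and $\Lambda$ from the proof of Theorem 3. For a symmetric array $b=(b_{ij})_{i\ne j}$, define a quadratic form on $E$ by
$$G_b[a]=-\sum_{i<j}a_ia_jb_{ij}.$$
Then $G_b[e_i-e_j]=b_{ij}$ and $G_1=I/2$. The projection of $X$ onto $E$ has covariance $G_{d^2}$.

For $s\ge0$, put
$$\Sigma_s=G_{(d+s)^2},\qquad P(s)=\gamma_{\Sigma_s}\big(V(tG_{d+s})\big).$$
In both cases $G_d$ is positive semidefinite: in (b) by the formula below, and in (c) because it is close to a positive multiple of $G_1$. Since $\Sigma_s'=2G_{d+s}$, Lemma 5 applies for $s>0$, with $\beta=2/t$.

For a root, the ratio in (1) is constantly $t$, so the first term in the braces vanishes. Also $F_X(t)\ge\limsup_{s\downarrow0}P(s)$, and rescaling shows that $P(s)\to F_k(t)$ as $s\to\infty$. It therefore suffices to show that $P'\le0$.

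**(b)** Suppose that $d$ is the distance between marked points of a tree with edge lengths $\ell_f$. Let $S_f$ be the set of marked points on one side of the edge $f$, and let $a(S_f)=\sum_{i\in S_f}a_i$. Then
$$G_d[a]=\sum_f\ell_f\,a(S_f)^2.$$
A vector $x$ that satisfies the root constraints extends to a $t$-Lipschitz function on the tree. Summation by parts then gives, for every $a\in\Lambda$,
$$\langle x,a\rangle\le t\sum_f\ell_f|a(S_f)|\le tG_d[a].$$
So all facets come from roots. The same holds for $d+s$, which is again a tree metric. By (1) and (2), $P'\le0$.

**(c)** By (a), we may assume $t^2\le C_0\log k$. Constants may now depend on $k$. Adding $s$ only decreases the ratio of the largest to the smallest distance. By scaling, it therefore suffices to treat $s=0$ with $d=1+x$, where $\min x_{ij}=0$ and $\max x_{ij}=\varepsilon\le\eta_k$.

The facet normals lie in a fixed finite set. The first term in the braces in (1) is
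$$t\Big(G_1[a]-\frac{G_d[a]^2}{G_{d^2}[a]}\Big)=t\,\frac{G_1[a]G_{x^2}[a]-G_x[a]^2}{G_{d^2}[a]}=O(t\varepsilon^2).$$

As $\eta_k\to0$, the areas of the non-root facets of $V(G_d)$ tend to zero, while those of the root facets have positive limits. Since $t$ is bounded, the Gaussian density varies by a bounded factor on $tV(G_d)$. So the total weight $\sum p_a$ of the non-root facets is $o(p_e)$ for every root $e$, uniformly in $t$.

For a root $e$,
$$\nu_e=-t\big(G_xe-\tfrac12G_x[e]\,e\big)+O(t\varepsilon^2).$$
The bracket vanishes for all roots only if every root is an eigenvector of $G_x$. That forces $G_x$ to be scalar, and hence $x$ to be constant. By compactness, some root therefore has $\|\nu_e\|\ge ct\varepsilon$. For this root, (1) and (2) give
$$P'\le t\varepsilon^2p_e\,(o(1)-c)\le0$$
when $\eta_k$ is small enough. ∎
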